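\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bbm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Hau}{\mathcal H}

\begin{document}
\title[Pointwise convergence of weakly* convergent $\BV$ functions]
{A short proof of the pointwise convergence of weakly* convergent $\BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck and Lahti proved that every weakly* convergent sequence in $\BV(\R^n)$ has
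a subsequence whose precise representatives converge outside a set of Hausdorff
dimension at most $n-1$, and almost everywhere with respect to the diffuse
variation of a given $\BV$ function. We obtain both statements from one short
covering argument, which applies to every finite measure that vanishes on sets
of finite $\Hau^{n-1}$-measure. We also show that for $n\ge2$ the exceptional
set may be non-$\sigma$-finite with respect to $\Hau^{n-1}$ for every
subsequence.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that functions $u_i\in\BV(\R^n)$, $n\in\N$, have uniformly bounded
variation and converge $\Leb^n$-almost everywhere to $u\in\BV(\R^n)$. Up to a
subsequence, this is the case whenever $u_i$ converges to $u$ weakly* in
$\BV(\R^n)$. The Lebesgue representative $\widetilde u$ and the precise
representative $u^*$ are defined at far more than $\Leb^n$-almost every point
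(see Section~\ref{sec:prelim}), and so it is natural to ask how small the set is
on which these representatives fail to converge.

Beck and Lahti \cite{BL} gave two answers. By \cite[Theorem 1.1]{BL}, a
subsequence converges outside a set of Hausdorff dimension at most $n-1$. Their
proof uses interpolation inequalities and the capacities of fractional Sobolev
spaces. By \cite[Theorem 1.2]{BL}, for each $w\in\BV(\R^n)$ a subsequence
converges almost everywhere with respect to the diffuse part $|D^dw|$ of the
variation measure. Their proof of this is a separate one, based on
one-dimensional sections and a measurable choice of partitions on almost every
line. In this note we derive both results from the following theorem, whose
proof takes about a page.

\begin{theorem}\label{thm:main}
Let $u,u_i\in\BV(\R^n)$, $i\in\N$, satisfy $\sup_i|Du_i|(\R^n)<\infty$ and
$u_i\to u$ $\Leb^n$-almost everywhere. Let $\nu$ be a finite positive Borel
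measure on $\R^n$ such that
\begin{equation}\label{eq:nu}
\nu(B)=0\quad\text{for every Borel set $B$ with }\Hau^{n-1}(B)<\infty.
\end{equation}
Then there are a subsequence $\{u_{i_k}\}_{k\in\N}$ and a Borel set
$E\subset\R^n$, containing the approximate discontinuity sets of $u$ and of all
$u_i$, such that $\dim_{\Hau}(E)\le n-1$, $\nu(E)=0$, and
\[
\widetilde u_{i_k}(x)\to\widetilde u(x)\quad\text{for every }x\in\R^n\setminus E.
\]
\end{theorem}

The choice $\nu=|D^dw|$ gives the two theorems of Beck and Lahti at once.

\begin{corollary}[{\cite[Theorems 1.1 and 1.2]{BL}}]\label{cor:BL}
Let $u$ and $u_i$ be as in Theorem~\ref{thm:main}, and let $w\in\BV(\R^n)$. Then
there are a subsequence $\{u_{i_k}\}_{k\in\N}$ and a Borel set $E\subset\R^n$
with $\dim_{\Hau}(E)\le n-1$ and $|D^dw|(E)=0$ such that
\[
u_{i_k}^*(x)=\widetilde u_{i_k}(x)\to\widetilde u(x)=u^*(x)
\quad\text{for every }x\in\R^n\setminus E.
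\]
\end{corollary}

The idea is that the set where $|\widetilde u_i-\widetilde u|$ exceeds a given
threshold can locally be covered by balls whose radii $\rho_j$ tend to zero as
$i\to\infty$, while $\sum_j\rho_j^{n-1}$ stays bounded. Such a cover is cheap
for any way of measuring balls that is of smaller order than $\rho^{n-1}$. This
holds for $\rho^s$ with $s>n-1$, and also for $\nu(B(x,\rho))$ at $\nu$-almost
every $x$. The Borel--Cantelli lemma then finishes the proof. No capacities,
fractional spaces, compact embeddings, sections or diagonal arguments are needed.

The ingredients are not new. The cover comes from the argument behind Gustin's
boxing inequality \cite{Gu}. Lahti \cite{La} combined that argument with a
Borel--Cantelli step to treat strictly convergent sequences. Beck and Lahti use
it in \cite[Proposition 6.3]{BL} for decreasing sequences, and Step~2 below
follows the same lines. Our observation is that, once the scales are chosen before
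the subsequence, it proves their two general theorems as well. Condition
\eqref{eq:nu} and the smallness of $\nu(B(x,\rho))/\rho^{n-1}$ appear in the work
of Ponce \cite{Po} and of Phuc and Torres \cite{PT} on divergences of continuous
vector fields. The assertion about $\nu$ is closely related to their results,
which we do not use.

\begin{remark}
Theorem~\ref{thm:main} and Corollary~\ref{cor:BL} extend to $\R^N$-valued $u_i$
and $u$ by treating one component after the other.
\end{remark}

Section~\ref{sec:prelim} lists the textbook facts we need, and
Section~\ref{sec:proof} contains the proofs. In Section~\ref{sec:remarks}, on
which the proofs do not depend, we show that \eqref{eq:nu} is necessary and answer
a question from \cite{BL} about the size of the exceptional set.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation}
Balls $B(x,r)$ are open, $\Leb^n$ is the Lebesgue measure,
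$\omega_n\coloneqq\Leb^n(B(0,1))$, and $\Hau^s$ is the $s$-dimensional Hausdorff
measure. Countable families may be finite or empty, and
$\limsup_kA_k\coloneqq\bigcap_m\bigcup_{k\ge m}A_k$. The $5$-covering theorem
\cite[Theorem 1.2]{He} states that every family of balls in $\R^n$ with bounded
radii has a countable disjoint subfamily whose five-fold enlargements cover the
union of the family.

\subsection{Functions of bounded variation}
Let $v\in\BV(\R^n)$. A point $x$ is a Lebesgue point of $v$ if
\[
\lim_{r\to0}r^{-n}\int_{B(x,r)}|v-\widetilde v(x)|\,d\Leb^n=0
\]
for some $\widetilde v(x)\in\R$. The remaining points form the approximate
discontinuity set $S_v$. This is a Borel set which is $\sigma$-finite with
respect to $\Hau^{n-1}$, and $\widetilde v$ is a Borel function on its complement
\cite[Proposition 3.64 and Theorem 3.78]{AFP}. All we need to know about the
precise representative is that $v^*=\widetilde v$ outside $S_v$.

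We have $|v|\in\BV(\R^n)$, and the total variation of $|v|$ is at most that of
$v$. The coarea formula \cite[Theorem 3.40]{AFP} reads
\begin{equation}\label{eq:coarea}
|Dv|(B)=\int_{-\infty}^\infty|D\mathbbm 1_{\{v>t\}}|(B)\,dt
\quad\text{for all Borel sets }B\subset\R^n.
\end{equation}
For a set $F$ of finite perimeter and a ball $B=B(x,r)$, the relative
isoperimetric inequality \cite[Remark 3.45]{AFP} gives
\begin{equation}\label{eq:isop}
\min\{\Leb^n(B\cap F),\Leb^n(B\setminus F)\}\le C_P\,r\,|D\mathbbm 1_F|(B),
\end{equation}
where $C_P$ depends only on $n$. Finally, the diffuse part $D^dv=D^av+D^cv$ is the
restriction of $Dv$ to $\R^n\setminus S_v$.

\section{Pointwise convergence w.r.t.~Hausdorff and diffuse measures}
\label{sec:proof}

For a finite positive Borel measure $\mu$ on $\R^n$ and $\delta>0$, let
\[
U(\mu,\delta)\coloneqq
\big\{x\in\R^n\colon\mu(B(x,r))>r^{n-1}\text{ for some }r\in(0,\delta)\big\}.
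\]
This set is open, because $x\mapsto\mu(B(x,r))$ is lower semicontinuous. We use
the $5$-covering theorem in the following standard form.

\begin{lemma}\label{lem:cover}
Every set $A\subset U(\mu,\delta)$ is covered by countably many balls
$B(x_j,\rho_j)$ with $x_j\in A$, $\rho_j<5\delta$ and
$\sum_j\rho_j^{n-1}\le5^{n-1}\mu(\R^n)$.
\end{lemma}

\begin{proof}
Among the balls $B(x,r)$ with $x\in A$, $r<\delta$ and $\mu(B(x,r))>r^{n-1}$,
choose disjoint ones $B(x_j,r_j)$ such that the balls $B(x_j,5r_j)$ cover $A$.
Then $\sum_jr_j^{n-1}\le\mu(\R^n)$, and we take $\rho_j\coloneqq5r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $v_i\coloneqq|u_i-u|$, $M\coloneqq\sup_i|Dv_i|(\R^n)<\infty$ and
$S\coloneqq S_u\cup\bigcup_iS_{u_i}$. The letter $C$ denotes constants depending
only on $n$ and $M$.

\subsubsection*{Step 1: Choice of the scales.}
Fix $k\in\N$. As $\delta\searrow0$, the sets $U(2^k\nu,\delta)$ decrease to a
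Borel set. This set has finite $\Hau^{n-1}$-measure by Lemma~\ref{lem:cover},
and so it is $\nu$-negligible by \eqref{eq:nu}. Since $\nu$ is finite, we can pick
$\delta_k\in(0,2^{-k})$ such that $Z_k\coloneqq U(2^k\nu,5\delta_k)$ satisfies
$\nu(Z_k)\le2^{-k}$. By definition,
\begin{equation}\label{eq:small}
\nu(B(x,\rho))\le2^{-k}\rho^{n-1}
\quad\text{whenever }x\notin Z_k\text{ and }0<\rho<5\delta_k.
\end{equation}

\subsubsection*{Step 2: Choice of the subsequence.}
Since $v_i\to0$ almost everywhere, and hence in measure on bounded sets, there are
indices $i_1<i_2<\dots$ with
\begin{equation}\label{eq:index}
\Leb^n\big(\{v_{i_k}>1/k\}\cap B(0,k+1)\big)<\tfrac12\omega_n\delta_k^n.
\end{equation}
By \eqref{eq:coarea} there is $t_k\in(1/k,2/k)$ such that
$F_k\coloneqq\{v_{i_k}>t_k\}$ satisfies $|D\mathbbm 1_{F_k}|(\R^n)\le Mk$.
Consider the Borel sets
\[
A_k\coloneqq\big\{x\in B(0,k)\setminus S\colon
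|\widetilde u_{i_k}(x)-\widetilde u(x)|>2/k\big\}.
\]
If $x\in A_k$, then $x$ is a Lebesgue point of $v_{i_k}$ with value greater than
$t_k$. Hence the continuous function
\[
r\mapsto\frac{\Leb^n(F_k\cap B(x,r))}{\omega_nr^n}
\]
tends to $1$ as $r\to0$. By \eqref{eq:index} it is less than $1/2$ at
$r=\delta_k$, so it equals $1/2$ at some $r\in(0,\delta_k)$. For this radius,
\eqref{eq:isop} gives
$\omega_nr^{n-1}\le2C_P|D\mathbbm 1_{F_k}|(B(x,r))$. With
$\mu_k\coloneqq3C_P\omega_n^{-1}|D\mathbbm 1_{F_k}|$, we have therefore shown that
\begin{equation}\label{eq:key}
A_k\subset U(\mu_k,\delta_k)\qquad\text{and}\qquad\mu_k(\R^n)\le Ck.
\end{equation}

\subsubsection*{Step 3: The exceptional set.}
Let $A\coloneqq\limsup_kA_k$ and $E\coloneqq S\cup A$. If $x\notin E$, then
$|\widetilde u_{i_k}(x)-\widetilde u(x)|\le2/k$ for all large $k$, which is the
claimed convergence. As $S$ is $\sigma$-finite with respect to $\Hau^{n-1}$, we
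have $\dim_{\Hau}(S)\le n-1$ and $\nu(S)=0$. It remains to show the same for $A$.

Let $s>n-1$. By \eqref{eq:key} and Lemma~\ref{lem:cover}, the set $A_k$ is covered
by balls with radii $\rho_j<5\cdot2^{-k}$ and
\[
\sum_j\rho_j^s\le(5\cdot2^{-k})^{s-n+1}\sum_j\rho_j^{n-1}
\le Ck\,(5\cdot2^{-k})^{s-n+1}.
\]
The right-hand side is summable in $k$, and for every $m$ the balls belonging to
the indices $k\ge m$ cover $A$. Thus $\Hau^s(A)=0$, and so
$\dim_{\Hau}(A)\le n-1$.

Now apply Lemma~\ref{lem:cover} to $A_k\setminus Z_k$ in place of $A_k$. The
resulting balls $B(x_j,\rho_j)$ have centers outside $Z_k$ and radii less than
$5\delta_k$, so \eqref{eq:small} yields
\[
\nu(A_k)\le\nu(Z_k)+\sum_j\nu(B(x_j,\rho_j))
\le2^{-k}+2^{-k}\sum_j\rho_j^{n-1}\le(1+Ck)\,2^{-k}.
\]
This is again summable in $k$, and $\nu(A)=0$ by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BL}]
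It suffices to know that $\nu=|D^dw|$ satisfies \eqref{eq:nu}. This is a textbook
fact \cite[Proposition 3.92(c)]{AFP}, and we recall the reason. Let
$B\subset\R^n\setminus S_w$ be a Borel set with $\Hau^{n-1}(B)<\infty$. The
perimeter measure of a set $F$ of finite perimeter is the restriction of
$\Hau^{n-1}$ to the set $\partial^*F$ of points where $F$ has neither density $0$
nor density $1$ \cite[Theorems 3.59 and 3.61]{AFP}. So \eqref{eq:coarea} becomes
\[
|Dw|(B)=\int_{-\infty}^\infty\Hau^{n-1}(B\cap\partial^*\{w>t\})\,dt.
\]
The sets $B\cap\partial^*\{w>t\}\subset\{\widetilde w=t\}$ are pairwise disjoint
subsets of $B$. Hence the integrand vanishes for all but countably many $t$, and
$|Dw|(B)=0$.
\end{proof}

\section{Remarks and examples}\label{sec:remarks}

For $B\subset\R^n$ and $y\in\R^{n-1}$, write
$B_y\coloneqq\{t\in\R\colon(y,t)\in B\}$. By Eilenberg's inequality
\cite[2.10.25]{Fe},
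\begin{equation}\label{eq:slices}
\Hau^{n-1}(B)<\infty\quad\Longrightarrow\quad
B_y\text{ is finite for $\Leb^{n-1}$-almost every }y.
\end{equation}

\begin{remark}
In \cite[Theorem 4.1]{BL}, the measure $|D^dw|$ is replaced by any finite measure
of the form $\nu(B)=\int\nu_y(B_y)\,d\Leb^{n-1}(y)$, where almost every $\nu_y$ is
free of atoms. By \eqref{eq:slices}, such a measure satisfies \eqref{eq:nu}. Thus
that result is also contained in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Condition \eqref{eq:nu} is necessary. If it fails, there is a compact set $K$ with
$\nu(K)>0$ and $\Hau^{n-1}(K)<\infty$. For each $i$, cover $K$ by finitely many
balls with radii $\rho_j\le2^{-i}$ and $\sum_j\rho_j^{n-1}\le L$, where $L$ does
not depend on $i$. Let $u_i$ be the characteristic function of their union. Then
$|Du_i|(\R^n)\le n\omega_nL$ and $\|u_i\|_{L^1(\R^n)}\le2^{-i}\omega_nL$. Hence
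$u_i\to0$ almost everywhere, whereas $\widetilde u_i=1$ on $K$ for all $i$.
\end{remark}

\begin{remark}\label{rem:gauge}
Let $h\colon(0,\infty)\to(0,\infty)$ be nondecreasing with $h(r)/r^{n-1}\to0$ as
$r\to0$. In Step~1 we may require in addition that
$h(2\rho)\le2^{-k}\rho^{n-1}$ for $\rho<5\delta_k$. The cover of $A_k$ in Step~3
then satisfies $\sum_jh(2\rho_j)\le Ck2^{-k}$. So the subsequence can be chosen
such that $E$ is also negligible for the Hausdorff measure with gauge $h$.
\end{remark}

In \cite[Example 5.3]{BL} it is left open whether the exceptional set can be
larger than $\sigma$-finite with respect to $\Hau^{n-1}$. For a suitable
subsequence this does not happen if $n=1$ or if the sequence is decreasing
\cite[Section 6]{BL}. The next example shows that in general it cannot be
avoided. In particular, the subsequence in Remark~\ref{rem:gauge} is the most one
can ask for on this scale: no subsequence need converge outside a
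$\sigma$-finite set.

\begin{example}
Let $n\ge2$. We consider only those $y\in(0,1)^{n-1}$ that have no dyadic rational
coordinate. Let $b_1(y),b_2(y),\dots$ be the binary digits of $y_1$. The number
$\sum_{l=1}^i2^{-l}b_{i+l}(y)$ has a constant value $a_i(Q)$ on each open dyadic
cube $Q\subset(0,1)^{n-1}$ of side length $4^{-i}$. Taking the union over all these
cubes, define
\[
G_i\coloneqq\bigcup_QQ\times\big(a_i(Q),a_i(Q)+4^{-i}\big)
\qquad\text{and}\qquad u_i\coloneqq\mathbbm 1_{G_i}.
\]
The open set $G_i$ consists of $4^{i(n-1)}$ cubes of side length $4^{-i}$, so that
$|Du_i|(\R^n)\le2n$ and $\Leb^n(G_i)=4^{-i}$. Therefore $u_i\to0$ almost
everywhere and weakly* in $\BV(\R^n)$. Given any subsequence, $u_{i_k}^*$ fails to
converge to $0$ at every point of $G\coloneqq\limsup_kG_{i_k}$.

Let $I\subset(0,1)$ be an open dyadic interval of length $2^{-m}$. For $i\ge m$,
the interval $(G_i)_y$ lies in $I$ precisely when $b_{i+1}(y),\dots,b_{i+m}(y)$
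take certain prescribed values. With respect to $\Leb^{n-1}$ on $(0,1)^{n-1}$,
these events have probability $2^{-m}$, and they are independent along any set of
indices that are at least $m$ apart. By the second Borel--Cantelli lemma, for
almost every $y$ each such $I$ contains $(G_{i_k})_y$ for infinitely many $k$. For
these $y$, all the open sets $\bigcup_{k\ge l}(G_{i_k})_y$, $l\in\N$, are dense in
$(0,1)$. By Baire's theorem, their intersection $G_y$ is uncountable. In view of
\eqref{eq:slices}, the set $G$ is not $\sigma$-finite with respect to
$\Hau^{n-1}$.
\end{example}

\end{document}
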